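# Minimum cuts and a zero-free disc for the tensor HCIZ integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collins, Gurau and Lionni classified the large-$N$ regimes of the cumulants of the tensor HCIZ integral along two two-parameter families of scalings. We solve this problem for all $D(D+1)$ colour-dependent exponents of the two tensors. The scale of the cumulants is given by the minimum cut of a small weighted network, and the leading graphs are connected sums of planar blocks determined by the minimum cuts. We also prove that the integral has an explicit zero-free disc, uniformly in $N$. Under norm bounds, this turns the cumulant asymptotics into convergence of the free energy at complex coupling.

## 1. Setting and previous results

Fix $D\ge2$. Let $A=A_N$ and $B=B_N$ be Hermitian operators on $(\mathbb C^N)^{\otimes D}$, and let $U=U_1\otimes\dots\otimes U_D$ have independent Haar unitary factors. Put
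$$X_N=N^D\operatorname{Tr}(AUBU^*).$$
The tensor HCIZ integral is the Laplace transform of $X_N$. We write $C_n$ for the $n$-th cumulant.

For $\boldsymbol\sigma\in S_n^D$, the trace-invariant $\operatorname{Tr}_{\boldsymbol\sigma}(A)$ contracts $n$ copies of $A$, joining the $c$-th column index of copy $s$ to the $c$-th row index of copy $\sigma_c(s)$. Let $d(\sigma,\tau)=n-\#(\sigma\tau^{-1})$, where $\#$ counts cycles. We assume
$$\operatorname{Tr}_{\boldsymbol\sigma}(A)=N^{-\sum_c\beta^A_c\,d(\sigma_c,\mathrm{id})-\sum_{c<c'}\epsilon^A_{cc'}\,d(\sigma_c,\sigma_{c'})}\big(\operatorname{tr}_{\boldsymbol\sigma}(a)+o(1)\big),\tag{1}$$
and likewise for $B$. The $D(D+1)$ exponents are arbitrary nonnegative numbers. In the *isotropic* case they do not depend on the colours, leaving four parameters $(\beta_A,\epsilon_A,\beta_B,\epsilon_B)$. This is the ansatz of [2], with traces normalised to order one.

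We use [1, Theorem 4.1], in the form stated in [2, Theorem 1]. For fixed $n$,
$$C_n(X_N)=\sum_{\boldsymbol\sigma,\boldsymbol\tau\in S_n^D}N^{-\sum_cd(\sigma_c,\tau_c)-2(K-1)}\operatorname{Tr}_{\boldsymbol\sigma}(A)\operatorname{Tr}_{\boldsymbol\tau^{-1}}(B)\,f[\boldsymbol\sigma,\boldsymbol\tau]\big(1+O(N^{-2})\big).\tag{2}$$
Here $K$ is the number of orbits of the group generated by all $\sigma_c,\tau_c$. The $f[\boldsymbol\sigma,\boldsymbol\tau]$ are explicit nonzero constants, equal to products of non-crossing Möbius functions when $K=1$.

To my knowledge, the best previous results are the following.

* **Cumulants.** The main theorems of [2] (Theorems 6 and 7) identify the leading terms of (2) for two isotropic families: $\beta_A=\epsilon_A=0$, and $(\beta_A,\epsilon_A)=(\beta_B,\epsilon_B)$. The case $\beta_A=\beta_B=0$ is also treated there. Later work [3, 4, 5] develops tensorial free cumulants for particular scalings, and [5] relates them to the HCIZ free energy.
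* **Coloured graphs.** The proofs in [2] rest on the positivity of the genus, the Gurau degree [6] and related quantities. Further degrees appear in [7].
* **The integral itself.** For $D=1$, limits at real coupling are proved in [8, 9], and at small complex coupling by Novak [10]. For $D\ge2$, the paper [11] treats small real coupling when one tensor is a rank-one product projector and the other is a tensor product of positive matrices.

## 2. New results

### 2.1 An extremal theorem for coloured graphs

A *network* is a finite set $V$, with $|V|\ge2$, carrying symmetric weights $w(u,v)\ge0$. Write $w(S,T)$ for the total weight between disjoint sets. A *cut* is a nonempty proper subset $S$, and its weight is $w(\partial S)=w(S,V\setminus S)$. Let $\lambda$ be the least weight of a cut, and let $\mathcal F$ be the family of *minimum cuts*.

A family $\pi\in S_n^V$ defines a *coloured graph* $\Gamma$ with $n$ white and $n$ black vertices. An edge of colour $v$ joins white $s$ to black $\pi_v(s)$. The colours $u,v$ form $n-d(\pi_u,\pi_v)$ cycles. Let $K$ be the number of components of $\Gamma$, and put
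$$E(\Gamma)=\sum_{\{u,v\}}w(u,v)\,d(\pi_u,\pi_v).$$

A *ring* is a cyclically ordered partition $(V_1,\dots,V_k)$ of $V$, with $k\ge2$, in which every proper union of consecutive parts is a minimum cut.

A *block* is a connected coloured graph such that, for some ring, $\pi$ takes a constant value $\rho_i$ on each $V_i$ and
$$\sum_{i\in\mathbb Z/k}d(\rho_i,\rho_{i+1})=2(n-1).$$
By Euler's formula, this says that the $k$-coloured graph $(\rho_i)$ is planar, with the cycles of consecutive colours as faces. For $k=2$ it says that $\rho_1\rho_2^{-1}$ is an $n$-cycle.

A *connected sum* of two coloured graphs deletes a black vertex of one and a white vertex of the other, and joins the loose edges colour by colour.

**Theorem 1.** *For every network and every coloured graph,*
$$E(\Gamma)\ge\lambda(n-K).$$
*If $\lambda>0$, equality holds if and only if every component of $\Gamma$ is an iterated connected sum of blocks. If $\lambda=0$, equality holds if and only if $\pi_u=\pi_v$ whenever $w(u,v)>0$.*

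Call $\Gamma$ *tight* when equality holds. For a cycle with unit weights, Theorem 1 is the positivity of the genus. For a complete graph on at least four colours, it is the positivity of the Gurau degree together with the melonic description of degree zero.

### 2.2 All regimes of the cumulants

Take $V=\{o,a_1,\dots,a_D,b_1,\dots,b_D\}$ with weights
$$w(a_c,b_c)=1,\qquad w(o,a_c)=\beta^A_c,\qquad w(o,b_c)=\beta^B_c,$$
$$w(a_c,a_{c'})=\epsilon^A_{cc'},\qquad w(b_c,b_{c'})=\epsilon^B_{cc'},$$
and all other weights zero. Identify $(\boldsymbol\sigma,\boldsymbol\tau)$ with the coloured graph $\pi_o=\mathrm{id}$, $\pi_{a_c}=\sigma_c$, $\pi_{b_c}=\tau_c$. The two meanings of $K$ then agree.

**Theorem 2.** *Assume (1) and put $\delta=\min(\lambda,2)$. For every $n\ge1$,*
$$\lim_{N\to\infty}N^{-\delta}C_n(N^\delta X_N)=c_n:=\sum_{(\boldsymbol\sigma,\boldsymbol\tau)\in\mathcal L_n}f[\boldsymbol\sigma,\boldsymbol\tau]\operatorname{tr}_{\boldsymbol\sigma}(a)\operatorname{tr}_{\boldsymbol\tau^{-1}}(b).$$
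*The set $\mathcal L_n$ of leading graphs is nonempty. It consists of*

* *the connected tight graphs, if $\lambda<2$;*
* *all tight graphs, if $\lambda=2$;*
* *the single graph with all permutations equal to the identity, if $\lambda>2$.*

This contains both main theorems of [2]. (The formula printed there for regime S-VIII omits the factor $f$.) In the isotropic case, put $r_A=\beta_A+(D-1)\epsilon_A$ and $r_B=\beta_B+(D-1)\epsilon_B$.

**Corollary 3 (four-parameter phase diagram).** *In the isotropic case,*
$$\delta=\min\big\{\min(r_A,1)+\min(r_B,1),\ D(\beta_A+\beta_B)\big\}.$$
*Suppose that $D\ge3$ and that the parameters are not all zero. Call a row below active if its weight equals $\delta$.*

| Cut | Weight | Block (other permutations are the identity) |
|---|---|---|
| $\{o\}$ | $D(\beta_A+\beta_B)$ | all $\sigma_c,\tau_c$ equal one full cycle |
| $\{a_c,b_c\}$ | $r_A+r_B$ | $\sigma_c=\tau_c$ is a full cycle |
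| $\{a_c\}$ | $1+r_A$ | $\sigma_c$ is a full cycle |
| $\{b_c\}$ | $1+r_B$ | $\tau_c$ is a full cycle |

*Allow the blocks of the active rows. If the last three rows are all active, also allow any connected planar pair $(\sigma_c,\tau_c)$. A graph is leading exactly when each component with more than two vertices is a connected sum of allowed blocks and, if $\delta<2$, the graph is connected.*

*Including the origin, there are exactly 20 regimes for each $D\ge3$.*

**Corollary 4.** *For $\lambda>0$, the set of tight graphs depends only on $\mathcal F$ and increases with $\mathcal F$. In particular, every leading graph of regime I of [2] is leading in regime S-I. Its $\boldsymbol\sigma$ therefore has Gurau degree zero, as conjectured in [2, §5.3].*

### 2.3 The integral itself

All unmarked norms are operator norms. Define
$$\mu(A,B)=\max_U|\operatorname{Tr}(AUBU^*)|,\qquad\kappa(A,B)=\sup|\operatorname{Tr}(AMBM')|.$$
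The supremum is over $M=\bigotimes_cM_c$ and $M'=\bigotimes_cM'_c$ whose $2D$ factors have norm at most one, with at least one factor of rank one.

**Theorem 5.** *Let $D\ge1$ and $N\ge2$, and let $A,B$ be arbitrary complex operators on $(\mathbb C^N)^{\otimes D}$. For complex $t$,*
$$\mathbb E\,e^{tN\operatorname{Tr}(AUBU^*)}\ne0\qquad\text{if}\quad16eD\kappa|t|<1.$$
*Moreover, for all $n\ge1$,*
$$\big|C_n\big(N\operatorname{Tr}(AUBU^*)\big)\big|\le2\,n!\,N\mu\,(16eD\kappa)^{n-1}.$$

Write $A_I$ for the partial trace of $A$ onto the factors in $I$, and $A_c=A_{\{c\}}$.

**Corollary 6.** *Assume (1), $\mu(A,N^DB)=O(1)$ and $\kappa(A,N^DB)=O(N^{1-\delta})$. Then, uniformly on a complex disc about $0$,*
$$N^{-\delta}\log\mathbb E\,e^{tN^\delta X_N}\longrightarrow\sum_{n\ge1}c_n\frac{t^n}{n!}.\tag{3}$$
*In the isotropic case with $(\beta_B,\epsilon_B)=(1,0)$ and $r_A\le1$, either of the following implies the two bounds.*

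*(a) $A$ is supported on a tensor product of subspaces of dimension $O(N^{r_A})$, with $\|A\|=O(N^{-Dr_A})$ and $\|N^DB\|=O(1)$.*

*(b) $A$ is a density matrix with $\|A_c\|=O(N^{-r_A})$ for all $c$, and $N^DB$ is a bounded multiple of a convex combination of product operators of norm at most one.*

Case (a) requires no product structure of $A$ or $B$. At $r_A=1$ it is the tensor analogue of the full-rank HCIZ integral, and at $r_A=0$ of the finite-rank one. Case (b) includes entangled states. Proposition 8 shows that (3) cannot hold for all scalings.

## 3. Proof of Theorem 1

The case $\lambda=0$ is immediate, so assume $\lambda>0$. Both sides of the inequality are additive over components, so assume that $\Gamma$ is connected.

### 3.1 Orderings and the inequality

Each colour is a perfect matching. This gives the following parity rule.

**(P)** The number of edges of a given colour leaving a vertex set $Z$ has the parity of $|Z|$.

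Consequently $\Gamma$ has no cut vertex. Indeed, if $Z$ were one of several components of $\Gamma-x$, some colour would leave $Z$ exactly once and another would not leave it.

A *sweep* is an ordering of the vertices in which each vertex except the first has an earlier neighbour, and each vertex except the last has a later neighbour. This is essentially an $st$-numbering [12]. Mingo and Speicher [13] use related orientations to bound graph sums of matrices.

A *split* $(X,x,Y)$ is a partition of the vertices into $X$, $\{x\}$ and $Y$, where $X$ and $Y$ are connected and each contains a neighbour of $x$.

**Lemma A.** *Sweeps exist. Every split extends to a sweep listing $X$, then $x$, then $Y$.*

*Proof.* Let $Y$ be a proper connected vertex set with $|Y|\ge2$. We claim that some $y\in Y$ has a neighbour outside $Y$ and leaves $Y-y$ connected.

Among the vertices $y\in Y$ with an outside neighbour and the components $Z$ of $Y-y$, choose a pair with $|Z|$ largest. Suppose $Y-y$ has another component $Z'$. Since $y$ is not a cut vertex of $\Gamma$, some $y'\in Z'$ has a neighbour outside $Y$. Then $Z\cup\{y\}$ lies in one component of $Y-y'$, contradicting maximality.

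Removing such vertices one at a time orders $Y$. For a split, list $X$ in the reverse of its removal order, then $x$, then $Y$ in its removal order. This is a sweep. For existence, start with any vertex and order its connected complement in the same way. ∎

Fix a sweep, and let $S_x$ be the set of colours joining $x$ to earlier vertices. It is a cut for each of the $2n-2$ interior vertices.

On a cycle of colours $u,v$, the set $S_x$ fails to separate $u$ from $v$ at the earliest and at the latest vertex of the cycle. Hence at most $2d(\pi_u,\pi_v)$ of the sets $S_x$ separate $u$ from $v$. Multiplying by $w(u,v)$ and summing gives
$$2E(\Gamma)\ge\sum_{x\text{ interior}}w(\partial S_x)\ge(2n-2)\lambda.$$
This proves the inequality. With Lemma A, it also gives:

**(S)** If $\Gamma$ is tight and $(X,x,Y)$ is a split, the colours joining $x$ to $X$ form a minimum cut.

### 3.2 Rings

We need three standard facts about minimum cuts. They underlie the cactus representation [14], which suggested the notion of a ring.

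**(C1)** If three minimum cuts partition $V$, the weight between any two is $\lambda/2$. This follows by solving the three linear equations for their weights.

**(C2)** Say that $S,T$ *cross* if the four corners $S\cap T$, $S\setminus T$, $T\setminus S$ and $V\setminus(S\cup T)$ are nonempty. If two minimum cuts cross, all four corners are minimum cuts, and there is no weight between opposite corners. To see this, apply
$$w(\partial S)+w(\partial T)=w(\partial(S\cap T))+w(\partial(S\cup T))+2w(S\setminus T,T\setminus S)$$
to $S,T$ and to $S,V\setminus T$.

**(C3)** A cyclic partition with $k\ge3$ parts is a ring exactly when consecutive parts are joined with weight $\lambda/2$ and other pairs with weight zero. Necessity follows from (C1), since the two neighbours of a part exhaust its weight $\lambda$. Sufficiency is immediate.

In particular, if $\pi$ equals $\rho_i$ on the parts of a ring, then
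$$E(\Gamma)=\frac\lambda2\sum_{i\in\mathbb Z/k}d(\rho_i,\rho_{i+1}).\tag{4}$$
This also holds for $k=2$. Thus blocks are tight.

Call a ring *maximal* if no ring properly refines it.

**Lemma B.** *No minimum cut crosses a part of a maximal ring with $k\ge3$ parts.*

*Proof.* Suppose $S\in\mathcal F$ crosses $V_1$. Choose $u\in V_k$ with $w(\{u\},V_1)>0$. Replacing $S$ by its complement if necessary, assume $u\in S$. Put
$$W=V_1\cap S,\qquad W'=V_1\setminus S,\qquad Y=S\setminus V_1.$$
By (C2), all four corners are minimum cuts and $w(W',Y)=0$. By (C1),
$$w(W,W')=w(W,V\setminus V_1)=w(W',V\setminus V_1)=w(Y,V_1)=\lambda/2.$$

The minimum cuts $Y$ and $V_k$ both contain $u$ and both avoid $V_1$. If neither contained the other, they would cross, and (C2) would give $w(\{u\},V_1)=0$. So they are nested.

Both have weight $\lambda/2$ to $V_1$, so their difference has weight zero to $V_1$. Hence $w(W',V_k)=w(W',Y)=0$. Since $V_1$ is joined only to $V_k$ and $V_2$, it follows that
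$$w(W,V_k)=w(W',V_2)=\lambda/2,\qquad w(W,V_2)=0.$$
By (C3), $(W,W',V_2,\dots,V_k)$ is a ring, contradicting maximality. ∎

### 3.3 Reduction to 3-connected graphs

A connected sum has $n=n_1+n_2-1$, and for each pair of colours it merges two cycles into one. So $E$ and $n-1$ are both additive. By the inequality, a connected sum is tight if and only if both summands are. This proves sufficiency in Theorem 1.

We prove necessity by induction on $n$. For $n=1$, the graph is a block. For $n=2$, the set $S=\{v:\pi_v=\mathrm{id}\}$ is a cut and $E=w(\partial S)$. A tight graph is then a block of the ring $(S,V\setminus S)$.

Let $n\ge3$. Suppose two vertices $x,y$ separate the others into nonempty sets $Z,Z'$ with no edges between them. Choose $|Z|\ge|Z'|$. Let $W=Z$ if $|Z|$ is odd, and $W=Z\cup\{x\}$ otherwise. Then $|W|$ is odd, and both $W$ and its complement have at least three vertices.

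Every edge leaving $W$ meets $x$ or $y$, so each colour leaves $W$ at most twice. By (P), each leaves exactly once. All these edges start at vertices of the shade that is in the majority in $W$. Contracting $W$, or its complement, to a vertex therefore gives two smaller connected coloured graphs whose connected sum is $\Gamma$. The induction hypothesis applies to both.

### 3.4 A 3-connected tight graph is a block

We may now assume that $\Gamma$ is 3-connected. Each vertex then has at least three distinct neighbours. For adjacent $x,y$, let $M_{xy}$ be the set of colours joining them, and put $T_{xy}=V\setminus M_{xy}$. Applying (S) to $(\{y\},x,\Gamma-x-y)$ shows that $M_{xy}\in\mathcal F$.

**Claim.** *If $y,z,z'$ are distinct neighbours of $x$, then $T_{xy}=S\sqcup S'$ for minimum cuts $S\supseteq M_{xz}$ and $S'\supseteq M_{xz'}$.*

Since $\Gamma-x$ is 2-connected, Menger's theorem gives paths in it from $y$ to $z$ and to $z'$ that meet only at $y$. Delete $y$ from both. Since $\Gamma-x-y$ is connected, the remaining paths grow to a partition of it into connected sets $X\ni z$ and $X'\ni z'$. Both sets contain a neighbour of $y$. Applying (S) to $(X,x,X'\cup\{y\})$ and $(X',x,X\cup\{y\})$ proves the claim.

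Take one such ring $(M_{xy},S,S')$, and let $\mathcal R$ be a maximal ring refining it. Call an adjacent pair $\{x,y\}$ *good* if $T_{xy}$ is a union of at least two parts of $\mathcal R$. By construction, a good pair exists.

Let $\{x,y\}$ be any good pair, and take any $S,S'$ supplied by the claim. Suppose a part of $\mathcal R$ meets both. One of $S,S'$ also meets another part inside $T_{xy}$. That cut crosses the first part, since the fourth corner contains $M_{xy}$. This contradicts Lemma B. So $S$ and $S'$ are unions of parts.

Varying $z,z'$, we see that $M_{xz}$ is a union of parts for every neighbour $z$ of $x$. Since $x$ has at least three neighbours, all pairs $\{x,z\}$ are good. The same holds at $y$. By connectedness, every adjacent pair is good.

Thus colours in the same part of $\mathcal R$ are parallel everywhere, so $\pi$ is constant on parts. By (4) and tightness, $\Gamma$ is a block. This proves Theorem 1. ∎

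## 4. The cumulants

**Proof of Theorem 2.** By (1) and (2), a graph $\Gamma$ contributes to $C_n(X_N)$ with the power $N^{-H}$, where $H=E(\Gamma)+2(K-1)$. We have
$$H-\delta(n-1)=\big[E(\Gamma)-\lambda(n-K)\big]+(\lambda-\delta)(n-K)+(2-\delta)(K-1).$$
All three terms are nonnegative, and they vanish together exactly on $\mathcal L_n$. Since $N^{-\delta}C_n(N^\delta X_N)=N^{\delta(n-1)}C_n(X_N)$, the limit follows. If $\lambda\le2$, assigning the identity to the side of a minimum cut containing $o$, and an $n$-cycle to the other side, gives an element of $\mathcal L_n$. ∎

**Proof of Corollary 3.** A cut avoiding $o$ has the form $\{a_c:c\in I\}\cup\{b_c:c\in J\}$. Its weight is
$$|I\triangle J|+h_A(|I|)+h_B(|J|),\qquad h(k)=\beta k+\epsilon k(D-k).\tag{5}$$
A concave function on an interval is minimised at an endpoint, and also at an interior point only if it is constant. There are three cases.

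* If $I=J$, then $|I|\in[1,D]$. The endpoint weights are $r_A+r_B$ and $D(\beta_A+\beta_B)$. The function $h_A+h_B$ is constant only when all parameters vanish.
* If $|I\triangle J|=1$, say $I\supset J$, then $|J|\in[0,D-1]$. The endpoint weights are $1+r_A$ and $1+r_B+D\beta_A+(D-2)\beta_B$. When $D\ge3$ and $\beta_A+\beta_B>0$, the latter exceeds $1+r_B$, so only $J=\emptyset$ can give a minimum cut.
* If $|I\triangle J|\ge2$, the weight is at least $2$. If it equals $\lambda=2$, then $r_A,r_B\ge1$, so $h_A,h_B>0$ on $[1,D-1]$. This forces $|I|,|J|\in\{0,D\}$ and $D=2$.

Hence $\delta=\min\{2,1+r_A,1+r_B,r_A+r_B,D(\beta_A+\beta_B)\}$, which is the stated formula.

For $D\ge3$ and $0<\lambda\le2$, the minimum cuts are those of the active rows and their complements. In a ring with at least three parts, the complement of the part containing $o$ is a minimum cut that is a disjoint union of two minimum cuts. It has at most $4<2D$ elements, so it is $\{a_c,b_c\}$. This gives the listed blocks, and Theorems 1 and 2 give the description.

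If $\lambda>2$, no row is active and only the identity leads. If $\lambda=0$ and some parameter is nonzero, the network has the two components $\{o\}$ and $V\setminus\{o\}$, and exactly the first row is active. The description holds in both cases.

To count regimes, put $m=\min(r_A,1)+\min(r_B,1)$ and $q=D(\beta_A+\beta_B)$. The origin is one regime, and $q<m$ is another. For $q\ge m>0$, the regime is determined by the signs of $r_A-1$ and $r_B-1$ and by whether $q=m$. This gives 18 more.

All 18 occur: $\epsilon_A=\epsilon_B=0$ gives $q>m$, and $\beta=\min(r,1)/D$ for both tensors gives $q=m$. The 20 regimes already have different sets $\mathcal L_2$. ∎

For $D=2$, longer rings occur. At $(\beta_A,\epsilon_A,\beta_B,\epsilon_B)=(0,1,1,0)$ the network is the pentagon $o,b_1,a_1,a_2,b_2$. The leading graphs are all five-coloured graphs that are planar for this cyclic order.

**Proof of Corollary 4.** Rings are defined by $\mathcal F$, and enlarging $\mathcal F$ preserves them. The first assertion follows from Theorem 1.

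Regime I has $\beta_A=\epsilon_A=0$ and $\beta_B=\epsilon_B=1/D$. The weight (5) is then $|I\triangle J|+|J|(D+1-|J|)/D$. So the minimum cuts are $\{o\}$, $\{a_c\}$, $\{a_c,b_c\}$ and their complements.

Regime S-I has all four parameters equal to $1/D$. There $\delta=2$ and each of these cuts has weight $2$, so they are minimum cuts and $\lambda=2$. This proves the inclusion. By [2, Theorem 7], every leading graph of S-I has $\boldsymbol\sigma$ of degree zero. ∎

## 5. The zero-free disc

Let $G=SU(N)^D$ and $G_{\mathbb C}=SL(N,\mathbb C)^D$. On $\mathfrak g_{\mathbb C}=\mathfrak{sl}(N,\mathbb C)^D$, use the norm $\|Y\|=\max_c\|Y_c\|$ and the invariant complex-bilinear form
$$\langle Y,Y'\rangle=-N\sum_c\operatorname{Tr}(Y_cY'_c).$$
Put $\partial_Y\varphi(g)=\frac d{dh}\varphi(ge^{hY})|_{h=0}$. For holomorphic $\varphi$ this is complex-linear in $Y$, and we define $\nabla\varphi$ by $\langle\nabla\varphi,Y\rangle=\partial_Y\varphi$. The tube
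$$\mathcal T(R)=\{g\in G_{\mathbb C}:\|g_c\|,\|g_c^{-1}\|\le e^R\text{ for all }c\}$$
is compact and invariant under multiplication by $G$.

**Lemma C.** *If $\varphi$ is holomorphic on $G_{\mathbb C}$ and $\sup_{\mathcal T(R_0)}\|\nabla\varphi\|<R_0/4$, then $\int_Ge^\varphi\ne0$.*

The proof combines gradient decay under positive curvature, as in Bakry–Émery [15], with the shrinking domains of the Cauchy–Kovalevskaya method. Both steps use the operator norm, which is why $N$ drops out.

*Proof.* **Step 1: the heat flow.** Let $(Y_j)$ be an orthonormal basis of $\mathfrak{su}(N)^D$. Put $\partial_j=\partial_{Y_j}$ and $\Delta=\sum_j\partial_j^2$. The Casimir $\Delta$ commutes with every $\partial_Y$. Since the Killing form of $\mathfrak{sl}(N)$ is $2N\operatorname{Tr}(YY')$,
$$\sum_j[Y_j,[Y_j,Y]]=-2Y.\tag{6}$$
With $p_s$ the heat kernel of $\Delta$ on $G$, set
$$Z(s,g)=\int_Ge^{\varphi(gk)}p_s(k)\,dk.$$
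This function is holomorphic in $g$ and solves $\partial_sZ=\Delta Z$ with $Z(0,\cdot)=e^\varphi$. Also $Z(s,1)\to\int_Ge^\varphi$ as $s\to\infty$.

Where $Z\ne0$, let $W=\nabla Z/Z=\sum_jW_jY_j$. Locally,
$$\partial_s\log Z=\Delta\log Z+\langle W,W\rangle,\qquad\partial_iW_j-\partial_jW_i=\langle[Y_i,Y_j],W\rangle.\tag{7}$$
Differentiate the first identity, and use the second together with $\langle[Y_i,W],W\rangle=0$. This gives
$$\partial_sW=\Delta W+2\sum_jW_j\partial_jW.\tag{8}$$
The second identity in (7) and (6) also give
$$\sum_i[Y_i,\partial_iW]=\frac12\sum_{i,j}[Y_i,Y_j]\langle[Y_i,Y_j],W\rangle=-\frac12\sum_i[Y_i,[Y_i,W]]=W.\tag{9}$$

**Step 2: the estimate.** Choose $m_0$ and $\theta$ with
$$\sup_{\mathcal T(R_0)}\|\nabla\varphi\|<m_0<R_0/4,\qquad2m_0/R_0<\theta<1/2.$$
Put $m(s)=m_0e^{-\theta s}$ and $R(s)=R_0-2\int_0^sm$, which is always positive. We claim that
$$\|\nabla Z(s,g)\|<m(s)\,|Z(s,g)|\qquad(s\ge0,\ g\in\mathcal T(R(s))).\tag{10}$$
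This holds at $s=0$. If it fails, compactness gives a first failure time $s_0>0$ and a failure point $g_0\in\mathcal T(R(s_0))$.

For $s<s_0$ we have $|\langle W,W\rangle|\le DN^2m(s)^2$ on $\mathcal T(R(s_0))$. Take real parts in (7) and apply the minimum principle on each compact coset $gG$ in this tube. We obtain
$$\log|Z(s,g)|\ge\min_{\mathcal T(R_0)}\operatorname{Re}\varphi-DN^2\int_0^\infty m^2.\tag{11}$$
Thus $Z(s_0,\cdot)$ has no zero on $\mathcal T(R(s_0))$. By continuity, $\|W(s_0,\cdot)\|\le m(s_0)$ there, with equality at $g_0$.

Put $W_*=W(s_0,g_0)$. Choose a real-linear functional $\ell$ of norm one with $\ell(W_*)=m(s_0)$. Derivatives below are evaluated at $(s_0,g_0)$.

**Step 3: curvature.** For real $h$, consider
$$\psi_j(h)=e^{hY_j/2}\,W(s_0,g_0e^{hY_j})\,e^{-hY_j/2}.$$
The exponentials are unitary, so $\|\psi_j(h)\|\le m(s_0)$. Hence $\ell(\psi_j(h))$ is maximal at $h=0$. By (6) and (9),
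$$\sum_j\psi_j''(0)=\Delta W+\sum_j[Y_j,\partial_jW]+\frac14\sum_j[Y_j,[Y_j,W]]=\Delta W+\frac12W_*.$$
Therefore
$$-\ell(\Delta W)\ge m(s_0)/2.\tag{12}$$

**Step 4: transport.** For small $h\ge0$, consider
$$\chi(h)=W(s_0-h,\,g_0e^{2hW_*}).$$
Since $m$ decreases, $R(s_0)+2hm(s_0)\le R(s_0-h)$. So $g_0e^{2hW_*}\in\mathcal T(R(s_0-h))$, and $\ell(\chi(h))\le m(s_0-h)$ with equality at $h=0$.

By holomorphy and (8), $\chi'(0)=-\Delta W$. Hence $-\ell(\Delta W)\le\theta m(s_0)$. As $\theta<1/2$, this contradicts (12).

So (10) holds for all $s$. The bound (11) then holds for all $s$ on $G$. Letting $s\to\infty$ proves the lemma. ∎

**Proof of Theorem 5.** Scalar phases cancel in $UBU^*$, so we may integrate over $G$. Write $g$ also for $\bigotimes_cg_c$, and take $\varphi(g)=tN\operatorname{Tr}(AgBg^{-1})$. The $c$-th component of $\nabla\varphi$ is the partial trace of $-t[B,g^{-1}Ag]$ onto factor $c$. This matrix is traceless, as required.

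Its norm is the supremum of its trace pairing with rank-one matrices $Y$ of norm one. If $\hat Y$ denotes $Y$ acting on factor $c$, that pairing has modulus
$$|t|\,\big|\operatorname{Tr}(Ag\hat YBg^{-1})-\operatorname{Tr}(AgB\hat Yg^{-1})\big|\le2|t|\kappa e^{2DR_0}$$
on $\mathcal T(R_0)$. With $R_0=1/(2D)$, Lemma C applies for $|t|<t_0=(16eD\kappa)^{-1}$.

The logarithm of the integral is therefore holomorphic on this disc. It vanishes at $0$, and its real part is at most $N\mu t_0$. Carathéodory's inequality bounds its $n$-th Taylor coefficient by $2N\mu t_0^{1-n}$. (If $\kappa=0$, then $\varphi=0$ and there is nothing to prove.) ∎

**Proof of Corollary 6.** Put $\tilde B=N^DB$. By Theorem 5, the left side of (3) is holomorphic on a disc independent of $N$, with $n$-th Taylor coefficient bounded by $C^n$. Theorem 2 and dominated convergence give (3).

In cases (a) and (b), Corollary 3 gives $\delta=1+r_A$. So we need $\mu=O(1)$ and $\kappa=O(N^{-r_A})$.

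For (a), write $A=PAP$, where $P$ is a tensor product of projections of rank at most $q=O(N^{r_A})$. One of $PM$ and $M'P$ has rank at most $q^{D-1}$. Thus $\kappa\le q^{D-1}\|A\|\|\tilde B\|$. Also $\mu\le q^D\|A\|\|\tilde B\|$.

For (b), convexity reduces to a product operator $\tilde B$ of norm at most one. Then $\mu\le1$. Moreover $M\tilde BM'=\xi\eta^*\otimes L$, with unit vectors $\xi,\eta$ in some factor $c$ and $\|L\|\le1$. By Cauchy–Schwarz,
$$|\operatorname{Tr}(A(\xi\eta^*\otimes L))|\le(\xi^*A_c\xi)^{1/2}(\eta^*A_c\eta)^{1/2}\le\|A_c\|.\qquad∎$$

## 6. Sharpness

Put $r^A_c=\beta^A_c+\sum_{c'\ne c}\epsilon^A_{cc'}$. When all $r^A_c\le1$, define a *model state* by adapting [2, §3.1]. With $q(x)=\lceil N^x/3\rceil$, give party $c$ a maximally mixed register of dimension $q(\beta^A_c)$. Let parties $c,c'$ share the state $q^{-1/2}\sum_{i=1}^q|ii\rangle$, where $q=q(\epsilon^A_{cc'})$.

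For large $N$, each party needs dimension at most $N/2$. Each cycle of two colours contributes one free index, so the trace-invariants are
$$\prod_cq(\beta^A_c)^{-d(\sigma_c,\mathrm{id})}\prod_{c<c'}q(\epsilon^A_{cc'})^{-d(\sigma_c,\sigma_{c'})}.$$
Thus (1) holds with nonzero limits.

**Proposition 7.** *Hermitian operators satisfying (1) with nonzero limits exist if and only if all $r^A_c\le1$, as expected in [2, §3.5]. If $A$ and $B$ are model states, then $c_2>0$. Hence the exponent $\delta$ is optimal at every realisable choice of parameters.*

*Proof.* Sufficiency was just shown. For necessity, (1) gives $|\operatorname{Tr}A|\asymp1$ and $\operatorname{Tr}A_c^2=O(N^{-r^A_c})$. Since $(\operatorname{Tr}A)^2\le N\operatorname{Tr}A_c^2$, we get $r^A_c\le1$.

Now take model states. Then $\lambda\le r^A_c+r^B_c\le2$, so $\delta=\lambda$. If a cut avoiding $o$ contains exactly one of $a_c,b_c$, adding the other removes weight $1$ and adds weight at most $1$. So some minimum cut is $\{a_c,b_c:c\in J\}$ with $J\ne\emptyset$.

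Let $Q$ be the orthogonal projection onto traceless $N\times N$ matrices, and let $\|\cdot\|_2$ be the Hilbert–Schmidt norm. Schur orthogonality for the irreducible summands of $(\mathbb C\oplus\mathfrak{sl}_N)^{\otimes D}$ gives
$$\operatorname{Var}X_N=\sum_{I\ne\emptyset}(1-N^{-2})^{-|I|}\,\|Q^{\otimes I}A_I\|_2^2\,\|Q^{\otimes I}B_I\|_2^2.$$
A matrix $M$ supported on a subspace of dimension at most $N/2$ satisfies
$$\|QM\|_2^2=\|M\|_2^2-|\operatorname{Tr}M|^2/N\ge\|M\|_2^2/2.$$
This lower bound on singular values multiplies under tensor products. Therefore
$$\operatorname{Var}X_N\ge4^{-D}\operatorname{Tr}A_J^2\operatorname{Tr}B_J^2\asymp N^{-\lambda},$$
and $c_2>0$. ∎

Finally, convergence of the cumulants alone does not imply convergence of the free energy. In the family of the first main theorem of [2], the latter fails at all but at most two realisable points.

**Proposition 8.** *Let $A$ be a rank-one product projector, and let $B$ be the isotropic model state with $r=\beta+(D-1)\epsilon\le1$. Suppose that $(\beta,\epsilon)\ne(1,0)$ and $(D,\beta,\epsilon)\ne(2,0,1)$. Then the left side of (3) tends to $+\infty$ for every $t>0$.*

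*Proof.* Here $\delta=\min(r,D\beta)\le1$. Put $p=\delta+D-D\beta-\epsilon\binom D2$. If $\delta=r$, then $p-1=(D-1)(1-r)+\epsilon\binom D2$. If $\delta=D\beta$, then $p=D-\epsilon\binom D2\ge D/2$. In both cases, $p>1$ outside the excluded points.

The variable $X_N$ has the law of $N^Du^*Bu$, where $u=\bigotimes_cu_c$ is a product of independent uniform unit vectors. Let $\xi=\bigotimes_c\xi_c$ be the product of the first basis vectors of all registers. Then $N^{\delta+D}\xi^*B\xi\asymp N^p$.

With probability at least $e^{-CN\log N}$, every $u_c$ lies within $N^{-2D}$ of $\xi_c$. On this event, $N^\delta X_N\ge C^{-1}N^p$ for large $N$. Hence
$$\log\mathbb E\,e^{tN^\delta X_N}\ge C^{-1}tN^p-CN\log N.$$
Since $p>1\ge\delta$, the result follows. ∎
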